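\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{quest}[theo]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
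\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title[Components for Fuchsian groups]{Components of the space of
representations of a Fuchsian group in $\PSL_n(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a cocompact Fuchsian group $\Gamma$ and the space of homomorphisms
from $\Gamma$ to $\PSL_n(\R)$, where $n\ge3$. If $\Gamma$ is torsion-free,
this space has three or six connected components, by a theorem of Hitchin.
We determine all components, and give a formula for their number, for every
$\Gamma$ of positive genus, with arbitrary torsion. A component either
contains a representation in $\PSO(n)$ or is a Euclidean space modulo
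conjugation. The components of the second kind are indexed by certain finite
sets of rational numbers attached to the cone points. For odd $n$ and genus
at least two, every choice of conjugacy classes at the cone points carries
exactly one of them.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Gamma\subset\PSL_2(\R)$ be a cocompact Fuchsian group of signature
$(g;m_1,\dotsc,m_k)$, acting on the upper half-plane $\cH$. The quotient
$X=\Gamma\backslash\cH$ is a compact Riemann surface of genus $g$ with cone
points $p_1,\dotsc,p_k$, and
\[
\Gamma=\Bigl\langle a_1,b_1,\dotsc,a_g,b_g,c_1,\dotsc,c_k\Bigm|
\textstyle\prod_i[a_i,b_i]\prod_jc_j=1,\ c_j^{m_j}=1\Bigr\rangle,
\]
where $c_j$ is a rotation through $2\pi/m_j$ about a point above $p_j$. Put
$G=\PSL_n(\R)$ and give $\Hom(\Gamma,G)$ the topology of pointwise
convergence. We call a representation \emph{compact} if it is conjugate into
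$\PSO(n)$.

For $n=2$, the connected components of $\Hom(\Gamma,G)$ were found in the
1980s by Goldman~\cite{Goldman} and by Jankins and Neumann~\cite{JN}. For
larger $n$, Hitchin~\cite{H92} found them when there are no cone points.

\begin{theo}[Hitchin 1992]\label{th:hitchin}
Suppose $k=0$ and $n\ge3$. Then $\Hom(\Gamma,G)$ has three components if $n$
is odd and six if $n$ is even. One of them in the odd case, and two in the
even case, are Euclidean spaces modulo conjugation. Each of the others
contains a compact representation.
\end{theo}

The exceptional components are the \emph{Hitchin components}. Alessandrini,
Lee and Schaffhauser~\cite{ALS} showed that they persist in the presence of
torsion.

\begin{theo}[Alessandrini, Lee, Schaffhauser 2023]\label{th:als}
Compose the inclusion of $\Gamma$ in $\PSL_2(\R)$ with the irreducible
representation $\PSL_2(\R)\to G$. The component containing this homomorphism
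consists of discrete and faithful representations, and it is a Euclidean
space modulo conjugation.
\end{theo}

This leaves the rest of the space undescribed.

\begin{quest}\label{qu:main}
For $n\ge3$, what are the connected components of $\Hom(\Gamma,G)$, and how
many are there?
\end{quest}

We answer Question~\ref{qu:main} completely when $g\ge1$. The direct analogue
of Theorem~\ref{th:hitchin} is false, even if one allows for the Hitchin
components of the quotients of $\Gamma$ obtained by lowering the orders $m_j$.
There is a larger family of contractible components, and our main point is
that this family and the compact representations account for everything. For
$g=0$ we construct the family, but we do not classify the remaining components.

Section~\ref{sec:previous} surveys the literature, and
Section~\ref{sec:results} states the results. Section~\ref{sec:tools} collects
the facts about Higgs bundles that we use, and Section~\ref{sec:lifts} turns
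Question~\ref{qu:main} into a question about their moduli space.
Section~\ref{sec:lemmas} contains the local computation on which the answer
depends. The three theorems are then proved in turn: the contractible
components are constructed in Section~\ref{sec:cells}, completeness is proved
in Section~\ref{sec:nonzero}, and the components are counted in
Section~\ref{sec:zero}.

\section{Previous work}\label{sec:previous}
In rank one much more is known than the number of components. Nasatyr and
Steer~\cite{NS} described the components for Fuchsian groups by means of
orbifold Higgs bundles, and Mondello~\cite{Mondello} treated surfaces with
prescribed boundary monodromy and nonzero Euler number.

In higher rank, work on orbifolds and punctured surfaces has concentrated on
distinguished components. Theorem~\ref{th:als} was first proved for $n=3$ by
Choi and Goldman~\cite{CG}. Hitchin components for punctured surfaces were
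constructed with parabolic Higgs bundles by Biswas, Ar\'es-Gastesi and
Govindarajan~\cite{BAG}, by Biquard, Garc\'ia-Prada and Mundet i
Riera~\cite{BGM}, and by Kydonakis, Sun and Zhao~\cite{KSZ}. It is observed in
\cite{BGM} that changing the parabolic weights deforms these components into
spaces of representations with compact monodromy at the punctures. That is the
closest precedent for Theorem~\ref{th:cells} below, in which the local
monodromy may also have repeated eigenvalues. Porti~\cite{Porti} described
singularities of orbifold character varieties at certain reducible
representations. We know of no published determination of all components for
groups with torsion and general $n$.

In genus zero, new phenomena are to be expected. For instance, Tholozan and
Toulisse~\cite{TT} found compact components of relative character varieties in
noncompact Hermitian groups.

Our strategy, which is to minimize the norm of the Higgs field, is Hitchin's
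\cite{H87,H92}. The description of a minimum by isomorphisms in the graded
deformation complex is due to Bradlow, Garc\'ia-Prada and Gothen~\cite{BGG} in
the case of closed surfaces; see \cite{BCGGO} for the components it leads to
for other Lie groups. The idea of proving that an upward flow is closed by
excluding nilpotent Higgs fields from it is taken from Hausel and
Hitchin~\cite{HH}. What changes on an orbifold is that the Higgs field of a
minimum can vanish at the cone points. The possible orders of vanishing have to
be classified, and the reducible minima have to be excluded by an argument that
still works in genus one.

\section{Main results}\label{sec:results}
From now on $n\ge3$, and $r=\lfloor n/2\rfloor$.

\begin{defi}
An \emph{exponent set of level $m$} is a finite set $S\subset\R$ such that
$S=-S$ and $x-y\in\frac1m\Z$ for all $x,y\in S$. It is \emph{saturated} if
\[
x\in S,\quad y\in x+\Z,\quad |y|\le|x|\qquad\Longrightarrow\qquad y\in S.
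\]
\end{defi}

Write $\sigma_i(S)$ for the sum of the $i$ largest elements of $S$. The first
result holds in every genus.

\begin{theo}\label{th:cells}
Let $S_1,\dotsc,S_k$ be saturated exponent sets of size $n$ and levels
$m_1,\dotsc,m_k$, and suppose that
\begin{equation}\label{eq:stable}
\sum_{j=1}^k\sigma_i(S_j)<(2g-2+k)\,\frac{i(n-i)}2\qquad\text{for }1\le i<n.
\end{equation}
Then this tuple determines an open and closed subset of $\Hom(\Gamma,G)$ that
is equivariantly homeomorphic to $\PGL_n(\R)\times\R^d$ for some $d$. Its
elements $\rho$ are absolutely irreducible and not compact, and $\rho(c_j)$ has
a lift to $\SL_n(\R)$ with eigenvalues $\exp(2\pi\sqrt{-1}\,x)$, $x\in S_j$.
Different tuples determine disjoint subsets.
\end{theo}

We call the components of these subsets \emph{cells}. Each tuple gives one cell
if $n$ is odd and two if $n$ is even. By Weil's formula~\cite{Weil}, the
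dimension $d$ is $(2g-2)(n^2-1)$ plus the sum of the dimensions of the
conjugacy classes of the $\rho(c_j)$.

The second result is the classification.

\begin{theo}\label{th:complete}
Suppose $g\ge1$. Then every connected component of $\Hom(\Gamma,G)$ either
contains a compact representation or is a cell.
\end{theo}

The third result is the count. For even $n$, define $F_0,F_1,F_2$ by
\begin{gather*}
\sum_mF_0(m)t^m=\frac1{(1-t)^4(1-t^2)^{r-3}},\qquad
\sum_mF_1(m)t^m=\frac1{(1-t^2)^{r-1}},\\
\sum_mF_2(m)t^m=
\begin{cases}
(1-t^2)^{-3}(1-t^4)^{-(r-4)/2}&\text{if $r$ is even,}\\
(1-t^4)^{-(r-1)/2}&\text{if $r$ is odd.}
\end{cases}
\end{gather*}

\begin{theo}\label{th:count}
Suppose $g\ge1$. If $n$ is odd, the number of components of $\Hom(\Gamma,G)$ is
\[
2\prod_{j=1}^k\binom{r+\lfloor m_j/2\rfloor}{r}
+\prod_{j=1}^k\binom{r+\lfloor(m_j-1)/2\rfloor}{r}-\delta_{g,1}.
\]
If $n$ is even, it is
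\begin{multline*}
\prod_{j=1}^k\frac{(F_0+F_1+2F_2)(m_j)}4
+\prod_{j=1}^k\frac{(F_0+F_1-2F_2)(m_j)}4
+2\prod_{j=1}^k\frac{(F_0-F_1)(m_j)}4\\
+2\prod_{j=1}^k\left[\binom{r+\lfloor m_j/2\rfloor-1}{r}
+\binom{r+\lceil m_j/2\rceil-1}{r}\right]-2\delta_{g,1}.
\end{multline*}
\end{theo}

For $k=0$ these are Hitchin's numbers $3$ and $6$.

\begin{remark}
For odd $n$ the proof gives a finer statement. Fix the conjugacy classes of the
$\rho(c_j)$, not all trivial if $g=1$. The resulting space has two components
if one of the classes has the eigenvalue $-1$, and three otherwise. Exactly one
of them is a cell.
\end{remark}

\begin{remark}
Take $n=5$ and signature $(g;2)$ with $g\ge2$. The saturated sets are
\[
\{0,\pm1,\pm2\},\qquad\{0,\pm\tfrac12,\pm1\},\qquad
\{0,\pm\tfrac12,\pm\tfrac32\}.
\]
The first gives the Hitchin component of the surface group obtained by killing
$c_1$, and the second gives the Hitchin component of $\Gamma$. On the third
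cell, $-\rho(c_1)$ is a reflection. There are seven components in all.
\end{remark}

\section{Tools and notation}\label{sec:tools}
The material in this section is standard. We discuss equivariant bundles, the
moduli space of Higgs bundles, and the fixed points of its $\C^*$-action.

\subsection{Equivariant bundles}
To lift projective representations we enlarge $\Gamma$. Let $\Lambda$ be
generated by $a_i,b_i,c_j$ and central elements $z_0,\dotsc,z_k$, subject to
\[
\textstyle z_j^2=1,\qquad\prod_i[a_i,b_i]\prod_jc_j=z_0,\qquad c_j^{m_j}=z_j.
\]
The $z_j$ generate a finite group $Z$ with $\Lambda/Z=\Gamma$. This extension
splits over some torsion-free subgroup of finite index. Hence $\Lambda$ has a
normal subgroup $\pi$ of finite index acting freely on $\cH$. Put
$Y=\pi\backslash\cH$ and $Q=\Lambda/\pi$.

A \emph{bundle} will mean a $\Lambda$-equivariant holomorphic vector bundle on
$\cH$, or equivalently a $Q$-equivariant one on $Y$. Subbundles, morphisms and
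bilinear forms are equivariant, and cohomology means the $Q$-invariant part of
cohomology on $Y$. The \emph{degree} of a bundle is its degree on $Y$ divided
by the degree of $Y\to X$. Thus the canonical bundle $K$ has degree
$2g-2+\sum_j(1-1/m_j)$.

If $Z$ acts trivially on a bundle $F$, the invariant local sections of $F$ form
an ordinary vector bundle $F^\flat$ on $X$ of the same rank, and
$H^i(F)=H^i(X,F^\flat)$.

\begin{lemma}\label{lm:rr}
Suppose $g\ge1$. If $Z$ acts trivially on $F$ and $\deg F<0$, then
$H^1(F)\ne0$.
\end{lemma}
\begin{proof}
The pullback of $F^\flat$ is a subsheaf of $F$ of full rank, so
$\deg F^\flat\le\deg F<0$. By Riemann--Roch, $\chi(X,F^\flat)<0$.
\end{proof}

\subsection{Higgs bundles}
A \emph{Higgs bundle} is a bundle $E$ with a morphism $\phi:E\to E\otimes K$.
We only consider those of degree zero, and we often omit $\phi$ from the
notation. It is \emph{stable} (\emph{semistable}) if every nonzero proper
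$\phi$-invariant subbundle has negative (nonpositive) degree, and
\emph{polystable} if it is a direct sum of stable ones. The semistable ones
form an abelian category whose simple objects are the stable ones. We write
$\gr E$ for the sum of the Jordan--H\"older factors.

Put $\overline E=(E^*,\phi^{T})$. A Higgs bundle is \emph{orthogonal} if it
admits a nondegenerate symmetric holomorphic bilinear form
$\langle\cdot,\cdot\rangle$ for which $\phi$ is self-adjoint. Adjoints with
respect to such a form are denoted by $\dagger$. For example,
$E\oplus\overline E$ is always orthogonal.

\begin{theo}[Non-abelian Hodge theory]\label{th:nah}
The polystable Higgs bundles of rank $N$ form a quasi-projective variety
$\cM_N$, and $E\mapsto\gr E$ is continuous on semistable families. Moreover,
the following holds.
\begin{enumerate}
\item $\cM_N$ is homeomorphic to the space of conjugacy classes of semisimple
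representations $\Lambda\to\GL_N(\C)$. The correspondence respects direct sums,
tensor products, determinants, and the action of the stabilizer of a point of
$\cH$ on the fiber. Stable corresponds to irreducible, $\phi=0$ to unitary,
$\overline E$ to the complex conjugate, and orthogonal to conjugate into
$\GL_N(\R)$.
\item Tensor products of semistable Higgs bundles are semistable.
\item The stable locus is open and smooth. Its tangent space at $E$ is the
hypercohomology $\HH^1(\ad\phi:\End E\to\End E\otimes K)$.
\item $\C^*$ acts algebraically on $\cM_N$ by scaling $\phi$. The function
$f=\|\phi\|_{L^2}^2$, computed with the harmonic metric, is continuous, proper
and additive under direct sums. If $x$ is not a fixed point, then $f(tx)$ is
strictly increasing in $t>0$.
\end{enumerate}
\end{theo}

For the trivial group action this is the theory of Hitchin, Donaldson, Corlette
and Simpson; see \cite{H87,H92,S92,S94}. Equivariant versions are in
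\cite{ALS,GW}. Our setting also reduces directly to \cite{S92,S94}. Choose a
simply connected smooth projective variety $P$ with a free $Q$-action
\cite{Serre}. Then $(Y\times P)/Q$ is smooth and projective with fundamental
group $\Lambda$, and its semistable Higgs bundles with vanishing Chern classes
are the pullbacks of ours. The assertions about $f$ follow from those on $Y$,
where $f$ is a multiple of the moment map of the circle action on each stable
summand, because forgetting the $Q$-action is a proper map with finite fibers.

Let $\cN_N\subseteq\cM_N$ be the set of orthogonal points for which $\tr\phi=0$
and $Z$ acts by scalars. It is $\C^*$-invariant.

\begin{lemma}\label{lm:gr}
If $E$ is semistable and orthogonal, then $\gr E$ is orthogonal.
\end{lemma}
\begin{proof}
Take a stable subobject $W$. Then $W\cap W^\perp$ is $0$ or $W$. In the first
case $E=W\oplus W^\perp$, and in the second case
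$\gr E=W\oplus\overline W\oplus\gr(W^\perp/W)$. Use induction on the rank.
\end{proof}

\subsection{Fixed points}
Let $E$ be a stable fixed point of $\C^*$. By \cite[Lemma~4.1]{S92}, it has a
grading
\[
E=E_{-s}\oplus E_{-s+1}\oplus\dotsb\oplus E_s,\qquad
\phi(E_d)\subseteq E_{d+1}\otimes K,
\]
where $s\in\frac12\Z$ and all pieces are nonzero. We have $s=0$ exactly when
$\phi=0$. If $s>0$, stability gives
\begin{equation}\label{eq:ends}
\deg E_s<0<\deg E_{-s}.
\end{equation}
The complex in Theorem~\ref{th:nah}(c) is the direct sum of the complexes
$(\End E)_j\to(\End E)_{j+1}\otimes K$. Conjugating by the automorphism that
equals $t^d$ on $E_d$, we see that $\C^*$ acts with weight $-j$ on $\HH^1$ of
the $j$th summand.

Now suppose also that $E\in\cN_N$. The form gives an isomorphism
$E\to\overline E$. Morphisms between these stable objects are unique up to
scale, so this one is homogeneous, and the form pairs $E_d$ with $E_{-d}$. Near
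$E$, the set $\cN_N$ is the trace-free fixed locus of the holomorphic involution
$E\mapsto\overline E$, since the symmetry type of the isomorphism is locally
constant. Hence it is a complex manifold near $E$, with tangent space
$\bigoplus_j\HH^1(C_j)$, where
\[
C_j=\bigl(\mu_j=\ad\phi:\ \fk_j^\flat\longrightarrow
(\fp_{j+1}\otimes K)^\flat\bigr).
\]
Here $\fk$ and $\fp$ are the bundles of skew and of trace-free symmetric
endomorphisms. There is an exact sequence
\begin{equation}\label{eq:hyper}
0\to H^1(X,\ker\mu_j)\to\HH^1(C_j)\to H^0(X,\coker\mu_j)\to0.
\end{equation}

\begin{lemma}\label{lm:linear}
Let $y$ be a stable fixed point of $M$, where $M$ is $\cM_N$ or $\cN_N$.
\begin{enumerate}
\item If $T_yM$ has a negative weight, there is an $x\ne y$ in $M$ with
$tx\to y$ as $t\to+\infty$.
\item If all weights are positive, then $y$ has an invariant open neighborhood
in $M$ that consists of stable points and is equivariantly biholomorphic to
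$T_yM$.
\end{enumerate}
\end{lemma}
\begin{proof}
By averaging, choose a holomorphic chart $\psi$ from a ball in $T_yM$ to the
stable locus that is equivariant for the circle. By analytic continuation it
intertwines the actions of $t>0$ as long as the trajectory stays in the ball.
This gives (a). In case (b), extend $\psi$ to $T_yM$ by
$v\mapsto t^{-1}\psi(tv)$ for small $t>0$.
\end{proof}

\section{Handling lifts and conjugation}\label{sec:lifts}
Let $\cR$ be the space of homomorphisms $\Lambda\to\SL_n(\R)$ that send $Z$ to
scalars, and let $\Delta$ be the finite group of homomorphisms from $\Lambda$
to the center of $\SL_n(\R)$. A point of $\cR$ is the same thing as a point of
$\Hom(\Gamma,G)$ together with lifts of the images of the generators. Thus
$\cR\to\Hom(\Gamma,G)$ is a principal $\Delta$-covering.

Let $\cX\subseteq\cN_n$ be the subset where the determinant is trivial. It is
open and closed, since the determinant of a point of $\cN_n$ is one of the
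finitely many characters $\Lambda\to\{\pm1\}$. By Theorem~\ref{th:nah}(a),
semisimplification gives a continuous surjection $q:\cR\to\cX$.

\begin{prop}\label{pr:lifts}
The set $\cX$ is closed in $\cM_n$. If $U$ is a component of $\cX$, then
$\GL_n(\R)$ permutes the components of $q^{-1}(U)$ transitively. If $U$ is
contractible and consists of stable points, then $q^{-1}(U)$ is equivariantly
homeomorphic to $\PGL_n(\R)\times U$.
\end{prop}
\begin{proof}
By real invariant theory \cite{Luna,RS}, a closed $\GL_n(\R)$-invariant set of
real representations has closed image in the complex character variety. The
real algebraic set $\cR$ has finitely many components. Group them into
$\GL_n(\R)$-orbits, with unions $\cR_1,\dotsc,\cR_l$. The sets $q(\cR_i)$ are
closed and connected. They are disjoint, because the closure of an orbit
contains its semisimplification, and semisimple real representations with the
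same character are conjugate. So they are the components of $\cX$. Over the
absolutely irreducible characters, $q$ is a principal $\PGL_n(\R)$-bundle,
which gives the last assertion.
\end{proof}

\section{Main lemmas}\label{sec:lemmas}
The following fixed points will be the centers of the cells.

\begin{defi}
A \emph{chain} of rank $N\ge2$ is an orthogonal Higgs bundle
$E=L_1\oplus\dotsb\oplus L_N$ such that the $L_i$ are line bundles, the form
pairs $L_i$ with $L_{N+1-i}$, and $\phi$ is the sum of nonzero morphisms
$\phi_i:L_i\to L_{i+1}\otimes K$ for $1\le i<N$.
\end{defi}

Let $p\in X$ have order $m$, so that $m=1$ unless $p$ is a cone point. Suppose
that $\phi_i$ vanishes to order $\alpha_i-1$ at the points of $\cH$ above $p$.
Self-adjointness gives $\alpha_i=\alpha_{N-i}$. Hence there is a unique
exponent set $\{x_1<\dotsb<x_N\}$ of level $m$ with
\[
x_{i+1}-x_i=\alpha_i/m.
\]
We call it the \emph{exponent set at $p$}, and we call the chain
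\emph{saturated} if this set is saturated for every $p\in X$.

\begin{lemma}\label{lm:saturated}
An exponent set $\{x_1<\dotsb<x_N\}$ is saturated if and only if
\begin{equation}\label{eq:gap}
(x_i+\Z)\cap(x_l,x_{l+1})=\emptyset
\end{equation}
whenever $i\le l\le N-i$. In that case all gaps $x_{l+1}-x_l$ are at most $1$.
If $N\ge3$, it suffices to check \eqref{eq:gap} for $i<l\le N-i$.
\end{lemma}
\begin{proof}
By symmetry, the set is saturated if and only if it contains
$(x_i+\Z)\cap[x_i,x_{N+1-i}]$ for each negative $x_i$. This is the first
assertion. The cases $l=i$, together with symmetry, say precisely that all gaps
are at most $1$.

Suppose \eqref{eq:gap} holds for $i<l\le N-i$. Taking $i=1$ shows that every gap
except possibly the first is at most $1$. If $N\ge3$, the first gap equals the
last one, so the cases $l=i$ hold as well.
\end{proof}

In particular, the morphisms $\phi_i$ of a saturated chain vanish only above
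cone points. The maps $\mu_j$ make sense for any chain, stable or not, and the
next lemma shows that they detect saturation.

\begin{lemma}\label{lm:main}
Let $E$ be a chain of rank $N$, and let $p\in X$.
\begin{enumerate}
\item The source and target of $\mu_j$ have the same rank, except that the rank
of the target is larger by one when $-N\le j\le-2$.
\item If the exponent set at $p$ is saturated, then every $\mu_j$ is injective
on the fiber at $p$.
\item If $N\ge3$ and $\mu_j$ is injective on the fiber at $p$ for all $j\ge1$,
then the exponent set at $p$ is saturated.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a coordinate $w$ at a point of $\cH$ above $p$ such that the stabilizer
acts by rotations and $z=w^m$ is a coordinate on $X$. Choose a local generator
$e_1$ of $L_1$ on which the stabilizer acts by a character, and define
generators $e_i$ of $L_i$ by
\[
\phi(e_i)=w^{\alpha_i}e_{i+1}\,dw/w.
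\]
Since $\phi$ is self-adjoint, $\langle e_i,e_{N+1-i}\rangle$ does not depend on
$i$. This function is a unit and transforms by a character, so it is invariant.
After rescaling $e_1$ we may assume that it equals $1$.

Let $\epsilon_{il}$ be the meromorphic endomorphism that sends $e_i$ to
$w^{m(x_l-x_i)}e_l$ and kills the other generators. It has degree $l-i$, and we
take it to be zero if an index is out of range. Then
$\phi=\sum_i\epsilon_{i,i+1}\,dw/w$. It follows that every $\epsilon_{il}$ is
invariant under the stabilizer, and that
\[
\epsilon_{il}^\dagger=\epsilon_{N+1-l,\,N+1-i},\qquad
[\phi,\epsilon_{il}]=(\epsilon_{i,l+1}-\epsilon_{i-1,l})\,dw/w.
\]
For $c\in\Z$, the section $z^c\epsilon_{il}$ is holomorphic if and only if
$c+x_l-x_i\ge0$, while $z^c\epsilon_{il}\,dw/w$ is holomorphic if and only if
$c+x_l-x_i>0$. Put
\begin{align*}
A_{il}&=z^{-\lfloor x_l-x_i\rfloor}(\epsilon_{il}-\epsilon_{il}^\dagger)
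&&\text{for }i+l\le N,\\
B_{il}&=z^{1-\lceil x_l-x_i\rceil}(\epsilon_{il}+\epsilon_{il}^\dagger)\,dw/w
&&\text{for }i+l\le N+1.
\end{align*}
Then the $A_{il}$ are a local frame of $\fk^\flat$. The $B_{il}$ are a local
frame of $(\fp\otimes K)^\flat\oplus K^\flat$, where the extra summand consists
of the scalars and has degree zero.

For $a<b$, let $\nu(a,b)=\lceil b\rceil-1-\lfloor a\rfloor$ be the number of
integers in the open interval $(a,b)$. Since
$[\phi,\xi-\xi^\dagger]=[\phi,\xi]+[\phi,\xi]^\dagger$, we obtain
\begin{equation}\label{eq:bracket}
[\phi,A_{il}]=z^{\nu(x_l-x_i,\;x_{l+1}-x_i)}B_{i,l+1}
-z^{\nu(x_l-x_i,\;x_l-x_{i-1})}B_{i-1,l},
\end{equation}
where the second term is absent if $i=1$.

The assignment $A_{il}\mapsto B_{i,l+1}$ is injective and misses exactly
$B_{11},\dotsc,B_{N1}$, which have degrees $0,\dotsc,1-N$. The surplus in degree
zero is accounted for by the scalars. This proves (a).

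For $j\ge0$, equation \eqref{eq:bracket} shows that the matrix of $\mu_j$ is
square and triangular, and its diagonal entries are the coefficients of the
first terms. The exponent in the first term is the number of points of $x_i+\Z$
in $(x_l,x_{l+1})$. Thus $\mu_j$ is injective on the fiber if and only if
\eqref{eq:gap} holds for all $i,l$ with $l-i=j$ and $i+l\le N$. By
Lemma~\ref{lm:saturated}, this proves (c), and also (b) for $j\ge0$.

For $j<0$ we have $i>l$, and we use the square submatrix with rows $B_{i-1,l}$.
It is triangular, and its diagonal entries are the coefficients of the second
terms. The exponent in the second term is the number of points of $x_l+\Z$ in
$(x_{i-1},x_i)$. As $l\le i-1\le N-l$, it is zero for a saturated set.
\end{proof}

\section{The case of a saturated chain}\label{sec:cells}
Here we prove Theorem~\ref{th:cells}, so $g$ is arbitrary.

\begin{prop}\label{pr:cell}
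Let $y\in\cX$ be a stable saturated chain. Its component in $\cX$ is
homeomorphic to a vector space, consists of stable points, and contains no fixed
point other than $y$.
\end{prop}
\begin{proof}
By Lemma~\ref{lm:main}, the map $\mu_j$ is an isomorphism unless $j=-d$ with
$2\le d\le n$. In that case it is injective and its cokernel is a line bundle
$M_d$ on $X$. By \eqref{eq:hyper},
\[
T_y\cX=\bigoplus_{d=2}^nH^0(X,M_d),
\]
and the $d$th summand has weight $d>0$. Let $U\cong T_y\cX$ be the open set
given by Lemma~\ref{lm:linear}(b). It has all the stated properties, so we only
have to show that it is closed.

Consider the Hitchin map
\[
h=(\tr\phi^2,\dotsc,\tr\phi^n):\ \cX\longrightarrow\bigoplus_{d=2}^nH^0(K^d),
\]
which is equivariant when $H^0(K^d)$ is given weight $d$. Its differential at
$y$ preserves weights. In weight $d$ it is induced by the sheaf morphism
\[
M_d\to(K^d)^\flat,\qquad\psi\mapsto d\cdot\tr(\phi^{d-1}\psi).
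\]
This morphism does not vanish on $B_{d1}$, and $M_d$ is a line bundle, so it is
injective. Hence $dh_y$ is injective, and $y$ is isolated in $h^{-1}(0)$.

Every orbit in $U$ has $y$ in its closure, so $h^{-1}(0)\cap U=\{y\}$. An
equivariant continuous map between vector spaces with positive weights that
vanishes only at the origin is proper. If a sequence in $U$ converges in $\cX$,
its image under $h$ is bounded, so a subsequence converges in $U$. Thus $U$ is
closed.
\end{proof}

It remains to see which saturated chains exist.

\begin{prop}\label{pr:exist}
Let $S_1,\dotsc,S_k$ be saturated exponent sets of size $n$ and levels
$m_1,\dotsc,m_k$. There are saturated chains with trivial determinant and
exponent set $S_j$ at $p_j$ for each $j$, and $\Delta$ permutes their
isomorphism classes simply transitively. They are stable if and only if
\eqref{eq:stable} holds.
\end{prop}
\begin{proof}
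The sets $S_j$ prescribe the divisor $D_i$ of $\phi_i$, and $D_i=D_{n-i}$. We
must have $L_{i+1}=L_i\otimes K^{-1}(D_i)$ with $\phi_i$ the canonical map, so
the Higgs bundle is determined by $L_1$. Conversely it determines
$L_n=\ker\phi$, and hence $L_1$. Since $D_i=D_{n-i}$, all the products
$L_i\otimes L_{n+1-i}$ are canonically isomorphic. A form making $E$ a chain is
the same thing as a trivialization of this product, that is, an isomorphism
\[
L_1^2\cong K^{n-1}(-D_1-\dotsb-D_{n-1}).
\]

If $n$ is odd, the determinant is $L_{r+1}$. Taking $L_{r+1}$ trivial gives the
only solution, and $\Delta$ is trivial. If $n$ is even, the determinant is
automatically trivial. The right-hand side has a square root on the simply
connected surface $\cH$. Lift the action of each generator of $\Gamma$ to it.
The relations then hold up to sign, so we get an action of $\Lambda$. Any two
equivariant square roots differ by a unique character $\Lambda\to\{\pm1\}$,
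that is, by an element of $\Delta$.

Write $S_j=\{x_1^j<\dotsb<x_n^j\}$. Then
\[
\deg L_i-\deg L_{i+1}=\deg K-\deg D_i=2g-2+k-\sum_j(x_{i+1}^j-x_i^j).
\]
The degrees sum to zero, so
$\deg L_i=\sum_jx_i^j-(2g-2+k)\bigl(i-\frac{n+1}2\bigr)$. At a general point
$\phi$ is a single Jordan block. Therefore the nonzero proper invariant
subbundles are $L_{n-i+1}\oplus\dotsb\oplus L_n$ for $1\le i<n$, and
\eqref{eq:stable} says that they have negative degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cells}]
By Propositions~\ref{pr:exist} and~\ref{pr:cell}, the tuple gives a set of
components of $\cX$ that are permuted simply transitively by $\Delta$. Different
tuples give disjoint sets, since each of these components has only one fixed
point. Let $U$ be one of them. Then $q^{-1}(U)$ maps homeomorphically onto an
open and closed subset of $\Hom(\Gamma,G)$, and
$q^{-1}(U)\cong\PGL_n(\R)\times U$ by Proposition~\ref{pr:lifts}. A point with
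$\phi=0$ is fixed, so $U$ contains no compact representation.

The eigenvalues of $\rho(c_j)$ are roots of unity of bounded order, so they are
constant on $U$ and can be read off from the chain. The sections
$\epsilon_{il}$ and the form are invariant. Hence $c_j$ acts on the fiber with
eigenvalues $\exp(2\pi\sqrt{-1}\,x)$, $x\in S_j$, up to a common sign, and for
odd $n$ the determinant forces this sign to be $+1$.
\end{proof}

\section{The case of a nonzero Higgs field}\label{sec:nonzero}
We turn to Theorem~\ref{th:complete} and assume that $g\ge1$. Call
$y\in\cN_N$ a \emph{minimum} if it minimizes $f$ on its connected component.

\begin{lemma}\label{lm:minimum}
Let $y\in\cN_N$ be a minimum.
\begin{enumerate}
\item $y$ is a fixed point. In particular, its Higgs field is nilpotent.
\item If $x\in\cN_N$ and $tx\to y$ as $t\to+\infty$, then $x=y$.
\item If $y=y_1\oplus y_2$ with $y_1$ and $y_2$ orthogonal, then $y_1$ is a
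minimum.
\end{enumerate}
\end{lemma}
\begin{proof}
Orbit closures are connected, so (a) and (b) follow from the monotonicity in
Theorem~\ref{th:nah}(d). In (c) the summands are trace-free by (a). The map
$x\mapsto x\oplus y_2$ is continuous and changes $f$ by a constant.
\end{proof}

We begin with the stable minima. The inequality in the next lemma has to be
strict for the argument to work in genus one.

\begin{lemma}\label{lm:kernel}
Let $E$ be a stable fixed point, let $j\ge1$, and let $F$ be a nonzero subbundle
of $(\End E)_j$ killed by $\ad\phi$. Then $\deg F<0$.
\end{lemma}
\begin{proof}
The Higgs bundle $(\End E,\ad\phi)$ is semistable, so $\deg F\le0$. Suppose
$\deg F=0$. Then $(F,0)$ is semistable, and so is $F\otimes E$. The evaluation
map $F\otimes E\to E$ is a nonzero morphism of Higgs bundles, so it is
surjective by stability. But its image lies in $\bigoplus_{d>-s}E_d$.
\end{proof}

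\begin{prop}\label{pr:stableminimum}
A stable minimum of rank $N\ge3$ with $\phi\ne0$ is a saturated chain.
\end{prop}
\begin{proof}
By Lemmas~\ref{lm:linear}(a) and~\ref{lm:minimum}, we have $\HH^1(C_j)=0$ for
all $j\ge1$. Then \eqref{eq:hyper} gives
\[
H^1(X,\ker\mu_j)=0,\qquad H^0(X,\coker\mu_j)=0\qquad(j\ge1).
\]
The sheaf $\ker\mu_j$ is $F^\flat$, where $F$ is the kernel of $\ad\phi$ on
$\fk_j$. Lemmas~\ref{lm:kernel} and~\ref{lm:rr} show that $F=0$. So at a general
point of $\cH$, no nonzero skew endomorphism of positive degree commutes with
$\phi$.

Work in the fiber at such a point. Take a nonzero $u\in E_s$, so that
$\phi u=0$, and let $v\in E_d$ with $d>-s$ and $\phi v=0$. The endomorphism
\[
\xi=\langle v,\cdot\rangle u-\langle u,\cdot\rangle v
\]
is skew and has degree $s+d\ge1$, and $\phi\xi=\xi\phi=0$. Hence $\xi=0$, which
means that $v$ is a multiple of $u$. In particular $E_s$ is a line bundle, and
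so is its dual $E_{-s}$. By \eqref{eq:ends} and stability, $\phi$ does not
vanish identically on $E_{-s}$. The kernel of $\phi$ is graded, so we conclude
that it is one-dimensional at a general point. Thus $\phi^{N-1}\ne0$, the
grading has $N$ pieces, and $E$ is a chain.

By Lemma~\ref{lm:main}(a), the cokernel of $\mu_j$ is a torsion sheaf for
$j\ge1$. It has no sections, so it is zero. Now Lemma~\ref{lm:main}(c) applies
at every point of $X$.
\end{proof}

At a reducible point the moduli space may be singular, so we write down a
deformation explicitly.

\begin{prop}\label{pr:reducible}
A minimum with $\phi\ne0$ is stable.
\end{prop}
\begin{proof}
Decompose the corresponding real representation into irreducibles over $\R$.
This writes the minimum as a sum of orthogonal Higgs bundles, which we call
\emph{blocks}. Each block is either stable or of the form $W\oplus\overline W$
with $W$ stable. By Lemma~\ref{lm:minimum}, every sum of blocks is a minimum,
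and hence a fixed point.

We first show that a block $W\oplus\overline W$ has zero Higgs field. The orbit
of $W$ is connected and contained in $\{W,\overline W\}$, so $W$ is fixed.
Suppose that it is graded from $-s$ to $s$ with $s>0$. The summand of degree
$2s$ in its deformation complex is $\Hom(W_{-s},W_s)\to0$, which has nonzero
$\HH^1$ by \eqref{eq:ends} and Lemma~\ref{lm:rr}. By Lemma~\ref{lm:linear}(a),
there is a $W'\ne W$ with $tW'\to W$ as $t\to+\infty$. Since this limit exists,
the Higgs field of $W'$ is nilpotent, and $Z$ acts on $W'$ as it does on $W$.
Moreover $W'$ is not fixed. Then $W'\oplus\overline{W'}$ contradicts
Lemma~\ref{lm:minimum}(b).

Hence there is a stable block $V$ with nonzero Higgs field. Suppose that there
is another block $T$. Then $y=V\oplus T$ is a minimum.

If $T=W\oplus\overline W$, we may assume that $W\not\cong\overline W$. Indeed,
the unitary characters of $\Lambda$ that factor through $\pi_1(X)$ form a torus
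of dimension $2g>0$. Twisting $W$ by one of them changes neither $f(y)$ nor the
component of $y$, and after a general twist $(\det W)^2$ is nontrivial. So in
all cases the stable summands of $T$ are pairwise nonisomorphic.

Let $V$ be graded from $-s$ to $s$ and $T$ from $-s'$ to $s'$, where $s'=0$ if
the Higgs field of $T$ vanishes, and put $e=s+s'>0$. For each stable summand
$T'$ of $T$, the bundle $\Hom(T'_{-s'},V_s)$ has negative degree by
\eqref{eq:ends}, and $Z$ acts trivially on it. By Lemma~\ref{lm:rr}, we can
choose an invariant $(0,1)$-form $\eta$ with values in $\Hom(T_{-s'},V_s)$ whose
restriction to each $T'$ has nonzero Dolbeault class. Its adjoint
$\eta^\dagger$ has nonzero class in $H^1(\Hom(V_{-s},T_{s'}))$.

The form $\beta=\eta-\eta^\dagger$ is skew and of degree $e$, and
$\phi\beta=\beta\phi=0$. Therefore
\[
E_\tau=(V\oplus T,\ \bar\partial+\tau\beta,\ \phi)
\]
is a family of orthogonal Higgs bundles with $E_0=y$. They are semistable for
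small $\tau$, and then $y_\tau=\gr E_\tau$ is orthogonal by Lemma~\ref{lm:gr}.
Conjugation by $t^d$ on the piece of degree $d$ shows that
$t\,y_\tau=y_{\tau t^{-e}}$, which tends to $y$ as $t\to+\infty$. By
Lemma~\ref{lm:minimum}(b), we have $y_\tau=y$.

Fix a small $\tau\ne0$. As $\gr E_\tau=y$, there are a stable summand $S$ of $y$
and a nonzero morphism $u:S\to E_\tau$. Regard $u$ as a smooth map between
graded bundles, and let $u_d$ be its homogeneous components. Each $u_d$ commutes
with the Higgs fields, and
\[
\bar\partial u_d=-\tau\beta u_{d-e}.
\]
Let $v=u_{d_0}$ be the nonzero component of lowest degree. The equation for
$d=d_0$ says that $v$ is a morphism of Higgs bundles $S\to V\oplus T$, with
components $v_V$ and $v_T$, say. The equation for $d=d_0+e$ says that
$(\beta v,0)$ is a coboundary in the Dolbeault resolution of the complex
\[
\Hom(S,V\oplus T)\to\Hom(S,V\oplus T)\otimes K.
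\]
So both $\eta v_T$ and $\eta^\dagger v_V$ have zero class in hypercohomology.

If $v_T\ne0$, it is an isomorphism onto one of the summands $T'$. Then the
restriction of $\eta$ to $T'$ has zero class in
$\HH^1(\Hom(T',V)\to\Hom(T',V)\otimes K)$. But the part of degree $e$ of this
complex is the direct summand $\Hom(T'_{-s'},V_s)\to0$, and there the class is
nonzero by the choice of $\eta$. If $v_V\ne0$, it is an isomorphism onto $V$,
and we get the same contradiction with $\eta^\dagger$. Hence $V$ is the only
block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:complete}]
A component of $\Hom(\Gamma,G)$ is the image of a component $\cR_0$ of $\cR$,
which lies over a component $U$ of $\cX$. Since $U$ is closed in $\cM_n$ and $f$
is proper and nonnegative, $U$ contains a minimum $y$.

If the Higgs field of $y$ is zero, the corresponding real representation is
unitary, and so it is conjugate into $\SO(n)$. By Proposition~\ref{pr:lifts},
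one of its conjugates lies in $\cR_0$. Otherwise $y$ is a stable saturated
chain, by Propositions~\ref{pr:reducible} and~\ref{pr:stableminimum}. Its
exponent sets satisfy \eqref{eq:stable} by Proposition~\ref{pr:exist}, and the
given component is one of the corresponding cells.
\end{proof}

\section{The case of a zero Higgs field}\label{sec:zero}
We still assume that $g\ge1$, and we count the components that contain compact
representations.

The universal cover $\widetilde G$ of $G$ has maximal compact subgroup
$\Spin(n)$, and the kernel $A$ of $\widetilde G\to G$ is the center of
$\Spin(n)$. Let $\mathcal C_m$ be the finite set of conjugacy classes of
elements $c\in\Spin(n)$ with $c^m\in A$. The group $A$ acts on $\mathcal C_m$
by multiplication. Put
\[
\mathcal T=(\mathcal C_{m_1}\times\dotsb\times\mathcal C_{m_k}\times A)/A^k,
\]
where $(\zeta_1,\dotsc,\zeta_k)$ acts on the last factor by
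$\zeta_1\dotsm\zeta_k$.

\begin{prop}\label{pr:compact}
The components of $\Hom(\Gamma,G)$ that contain a compact representation are in
bijection with $\mathcal T$.
\end{prop}
\begin{proof}
By the Cartan decomposition, an element of finite order in $\widetilde G$ is
conjugate to an element of $\Spin(n)$, which is unique up to conjugation in
$\Spin(n)$. Its class cannot change in a continuous family of elements of
bounded order. Given $\rho$, lift the images of the generators to
$\widetilde G$, and record the classes of the $\tilde c_j$ together with
$\prod_i[\tilde a_i,\tilde b_i]\prod_j\tilde c_j\in A$. This defines a locally
constant map $\Hom(\Gamma,G)\to\mathcal T$. It suffices to show that each fiber
meets $\Hom(\Gamma,\PSO(n))$ in a nonempty connected set.

The product of commutators $\Spin(n)^{2g}\to\Spin(n)$ is surjective by Got\^o's
theorem~\cite{Goto}. Its fibers are connected by \cite[Th.~7.2]{AMM}, since it
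is a group-valued moment map for a compact simply connected group. Fix classes
$\gamma_j\in\mathcal C_{m_j}$ and $\zeta\in A$. The solutions in $\Spin(n)$ of
\[
\textstyle\prod_i[\tilde a_i,\tilde b_i]\prod_j\tilde c_j=\zeta,\qquad
\tilde c_j\in\gamma_j,
\]
therefore form a compact set that maps onto the connected set
$\prod_j\gamma_j$ with connected fibers. So this set is nonempty and connected,
and its image in $\Hom(\Gamma,\PSO(n))$ is the set in question.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:count}]
By Theorems~\ref{th:cells} and~\ref{th:complete} and
Proposition~\ref{pr:compact}, we must add the number of cells to $|\mathcal T|$.

We start with the cells. The number $\sigma_i(S)$ is a linear combination of the
gaps of $S$ with positive coefficients, and it equals $i(n-i)/2$ when all gaps
are $1$. The gaps of a saturated set are at most $1$. So \eqref{eq:stable} holds
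for every tuple of saturated sets, with one exception when $g=1$, namely the
tuple in which all gaps are $1$.

Sort the $r$ positive elements of an exponent set into classes $\pm x+\Z$. The
set is saturated exactly when it contains an initial segment of the positive
elements of each class, and contains $0$ if it contains an integer. If $n$ is
odd, then $0\in S\subset\frac1m\Z$, and there are $\lfloor m/2\rfloor+1$
classes. If $n$ is even, then either $S\subset\frac1m\Z\setminus\Z$, which has
$\lfloor m/2\rfloor$ classes, or $S\subset\frac1{2m}+\frac1m\Z$, which has
$\lceil m/2\rceil$ classes. Counting multisets of $r$ classes, we find that the
number of saturated sets of size $n$ and level $m$ is
\[
\binom{r+\lfloor m/2\rfloor}{r}\quad\text{for odd $n$},\qquad
\binom{r+\lfloor m/2\rfloor-1}{r}+\binom{r+\lceil m/2\rceil-1}{r}
\quad\text{for even $n$}.
\]
Each tuple satisfying \eqref{eq:stable} gives one cell in the first case and two
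in the second.

Next we compute $|\mathcal T|$ for odd $n$, where $|A|=2$. A conjugacy class in
$\SO(n)$ of order dividing $m$ is a multiset of $r$ rotation angles $2\pi a/m$
with $0\le a\le\lfloor m/2\rfloor$. Thus the eigenvalues in
Theorem~\ref{th:cells} give a bijection between saturated sets and such classes.
The two lifts of an element to $\Spin(n)$ are conjugate if and only if one of
its angles is $\pi$. So a tuple of classes in $\SO(n)$ contributes two elements
to $\mathcal T$ if the angle $\pi$ does not occur, and one otherwise. This gives
\[
|\mathcal T|=\prod_j\binom{r+\lfloor m_j/2\rfloor}{r}
+\prod_j\binom{r+\lfloor(m_j-1)/2\rfloor}{r},
\]
and the first formula follows.

Finally, let $n$ be even, so that $|A|=4$. Let $\Phi_\zeta(m)$ be the number of
fixed points of $\zeta\in A$ on $\mathcal C_m$. Burnside's lemma and the
orthogonality of the characters $\chi$ of $A$ give
\begin{equation}\label{eq:burnside}
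|\mathcal T|=4^{1-k}\!\!\sum_{\zeta_1\dotsm\zeta_k=1}\,\prod_j\Phi_{\zeta_j}(m_j)
=\sum_\chi\prod_j\Bigl(\frac14\sum_{\zeta\in A}\chi(\zeta)\Phi_\zeta(m_j)\Bigr).
\end{equation}
Conjugacy classes in $\Spin(n)$ are parametrized by the fundamental alcove. In
these terms, $\mathcal C_m$ is the set of labelings of the extended Dynkin
diagram by nonnegative integers whose sum, weighted by the marks, is $m$ on each
connected component. The group $A$ acts by diagram automorphisms.

For $r\ge3$ the diagram has four nodes of mark $1$ and a path of $r-3$ nodes of
mark $2$, so $\Phi_1=F_0$. The nontrivial element $\zeta_0$ of the kernel of
$\Spin(n)\to\SO(n)$ exchanges the four nodes in two pairs and fixes the path, so
$\Phi_{\zeta_0}=F_1$. Each of the other two elements reverses the path. It
exchanges the four nodes in two pairs if $r$ is even and permutes them
cyclically if $r$ is odd, so it has $F_2(m)$ fixed points. For $r=2$ the diagram
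consists of two copies of $\widetilde A_1$. The three counts are then $(m+1)^2$,
$1$ and $m+1$ for even $m$, and $(m+1)^2$, $0$ and $0$ for odd $m$, which again
agree with $F_0$, $F_1$ and $F_2$.

The two characters with $\chi(\zeta_0)=1$ give the factors
$(F_0+F_1\pm2F_2)/4$ in \eqref{eq:burnside}, and each of the other two gives
$(F_0-F_1)/4$. Adding the number of cells yields the second formula.
\end{proof}

\end{document}
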